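\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mt}{\operatorname{mt}}

\begin{document}

\title[Resonances of time-periodic Schr\"odinger operators]
{Resonances of time-periodic Schr\"odinger operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on the half-line with a real, compactly supported, time-periodic potential of arbitrary size. The potential is bounded in space and Gevrey regular (for instance, analytic) in time. Its resonances lie on an infinitely sheeted Riemann surface. We prove that every nonzero potential has infinitely many of them. On each sheet obtained by circling finitely many thresholds the counting function has linear asymptotics, and the supremum of the densities per threshold is the Regge--Zworski constant $\gamma/\pi$, where $\gamma$ is the range of the potential. If the potential has one sign near the end of its support, this density is attained on all these sheets.
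\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A nonzero, compactly supported, time-independent potential on the half-line has infinitely many resonances, and their density is fixed by the range of the potential \cite{R58}, \cite{Z87}. For time-periodic potentials resonances have been studied for weak fields and in solvable models, see Section~\ref{S15}. To our knowledge it has been open whether a general real time-periodic potential must have resonances at all, and whether they obey a counting law. We answer both questions for the equation
$$
i\partial_t\psi=-\partial_x^2\psi+V(x,t)\psi,\qquad x>0,\qquad \psi(0,t)=0.
$$
By scaling we may take the period to be $2\pi$. We assume the following throughout.

\medskip
\noindent{\bf Condition V.} {\it The potential $V(x,t)=\sum_{m\in\Z}V_m(x)e^{imt}$ is real, vanishes for large $x$, and satisfies}
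\begin{equation}\label{V}
M_a:=\sum_{m\in\Z}e^{a\sqrt{|m|}}\,\|V_m\|_{\infty}<\infty\qquad\text{\it for all } a>0 .
\end{equation}

This covers all potentials with finitely many harmonics, and all potentials that are uniformly analytic, or Gevrey of order less than two, in $t$. Neither smallness nor smoothness in $x$ is required. The {\it range} $\gamma$ is the least number $\gamma\ge0$ such that $V=0$ a.e. for $x>\gamma$.

Let $\T=\R/2\pi\Z$ carry the measure $dt/2\pi$, and let $h_0=-\partial_x^2$ be the Dirichlet operator on $L^2(\R_+)$. We write $u=\sum u_n(x)e^{int}$ for $u\in\cH=L^2(\R_+\times\T)$ and call $n$ the channel number. The Floquet Hamiltonian is the self-adjoint operator
$$
K=K_0+V,\qquad K_0=-i\partial_t+h_0=\bigoplus_{n\in\Z}(h_0+n).
$$

\subsection{Time-independent potentials}
We recall the stationary case for comparison. If $V=V(x)\ne0$, the resonances are the zeros in $\C_-$ of the Jost function, an entire function of the momentum $k$ of Cartwright class. The following is known \cite{R58}, \cite{Z87}, \cite{F97}, \cite{S00}.

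$\bullet$ Each of the two lower quadrants contains $\frac\gamma\pi r+o(r)$ resonances with $|k|\le r$.

$\bullet$ All but $o(r)$ of them lie in arbitrarily small sectors around the real axis.

\subsection{Determinant}
For $\lambda\notin\R$ define the momenta $k_n=\sqrt{\lambda-n}$ with $\Im k_n>0$, and write $k=k_0$. Let $\chi$ be the indicator function of $\{x\le\gamma\}$ and put
$$
R_0(\lambda)=(K_0-\lambda)^{-1},\qquad R(\lambda)=(K-\lambda)^{-1},\qquad Y(\lambda)=VR_0(\lambda)\chi .
$$
The function $Y$ takes values in the Schatten class $\cB_3$. It continues analytically from $\C_+$ along every path that avoids the thresholds $\lambda\in\Z$, see Section~\ref{S22}. A {\it resonance} is a zero of the continued determinant
$$
D(\lambda)=\det\nolimits_3\big(I+Y(\lambda)\big).
$$

Let $F\subset\Z$ be a finite set with $|F|$ elements. Continue $D$ from $\C_+$ along a loop that goes once around each threshold $n\in F$ and around no other. This replaces $k_n$ by $-k_n$ for $n\in F$. We denote the resulting copy of $\C_+$ by $\Lambda_F$, and the branches of $Y,D$ on it by $Y_F,D_F$.

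\begin{proposition}\label{P1}
Let $F\subset\Z$ be finite. The zeros of $D_F$ in $\C_+$ coincide, with multiplicities, with the zeros of the principal minor
\begin{equation}\label{fF}
f_F=\det\,(S_{nm})_{n,m\in F}
\end{equation}
of the scattering matrix defined in \eqref{S}. There is a constant $C=C(V,F)$ such that every resonance on $\Lambda_F$ with $\Im\lambda\ge1$ satisfies
\begin{equation}\label{forb}
|k|\le Ce^{2\gamma\Im k}.
\end{equation}
\end{proposition}

\subsection{Asymptotics of the number of resonances}
Let $\cN_F(r)$ be the number of resonances on $\Lambda_F$, counted with multiplicity, such that
$$
\Re\lambda\ge0,\qquad \Im\lambda\ge1,\qquad |\lambda|\le r^2 .
$$
Our main result is the following.

\begin{theorem}\label{T1}
Let $V$ satisfy Condition V. Then

i) For every finite $F\subset\Z$ there is a number $d_F\in[0,|F|\gamma/\pi]$ such that
\begin{equation}\label{NF}
\cN_F(r)=d_F\,r+o(r)\qquad\text{as}\quad r\to\infty .
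\end{equation}

ii) These densities satisfy
\begin{equation}\label{sup}
\sup_{1\le|F|\le2}\frac{d_F}{|F|}=\frac\gamma\pi .
\end{equation}

iii) If $V$ is a trigonometric polynomial in $t$ of degree $p$, then $d_F=|F|\gamma/\pi$ for at least one of the sets $F=\{0\},\{0,1\},\dots,\{0,p\}$.
\end{theorem}

\begin{corollary}\label{C1}
If $V\neq0$, then there are infinitely many resonances on some sheet $\Lambda_F$ with $|F|\le2$. The resonances determine the range $\gamma$.
\end{corollary}

Under a sign condition at the edge the full density occurs on every $\Lambda_F$.

\begin{theorem}\label{T2}
Let $V\ne0$ satisfy Condition V. Assume that for some $\gamma_0\in(0,\gamma)$ either $V\ge0$ or $V\le0$ on $(\gamma_0,\gamma)\times\T$. Then for every finite $F\subset\Z$
$$
\cN_F(r)=\frac{|F|\gamma}{\pi}\,r+o(r)\qquad\text{as}\quad r\to\infty .
$$
\end{theorem}

\noindent{\bf Remarks.} 1) The proof shows that, for any $\delta>0$, all but $o(r)$ of the resonances counted in \eqref{NF} satisfy $\arg\lambda<\delta$.

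2) It is essential that $V$ is real. If $V=v(x)e^{it}$, every branch of $Y$ maps channel $n$ into channel $n+1$. Then $\Tr Y^j=0$ for $j\ge3$, so $D=1$ and there are no resonances. This is the mechanism of Christiansen \cite{C06}, with time in place of an angle.

3) The operator $K$ is the odd part of the Floquet Hamiltonian of an even potential on the line, and the $s$-wave part for a radial potential in $\R^3$. So Corollary~\ref{C1} gives infinitely many resonances in these cases too.

4) We make no claim about the sheet reached by crossing the real axis only once, on which infinitely many $k_n$ have negative imaginary part. General potentials on the whole line are not treated either.

\medskip
Two features separate the problem from the stationary one.

$\bullet$ The spectrum of $K_0$ is the whole real line, so the functions $S_{nm}$ are analytic in two quadrants of the variable $k$, not in a half-plane. The theory of the Cartwright class does not apply to them. We show that they differ from functions analytic in a half-plane by errors that decay at any prescribed exponential rate.

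$\bullet$ The Cauchy problem in $x$ is ill posed in $L^2(\T)$, so the usual Volterra equations, which link the growth of the Jost function to $\gamma$, are not available. We use an $L^2$ estimate on horizontal lines instead. In it the whole nonlinear part of the scattering amplitude is absorbed by the Born term.

\subsection{Historical review}\label{S15}
The stationary counting law is due to Regge \cite{R58}, under assumptions on the potential at the end of its support, and to Zworski \cite{Z87} in general. Froese \cite{F97} and Simon \cite{S00} gave proofs based on Fredholm determinants.

Floquet Hamiltonians entered scattering theory through the work of Howland \cite{Ho74} and Yajima \cite{Y77}. Yajima \cite{Y82} showed that bound states turn into resonances in a weak oscillating electric field. Thresholds and long-time behaviour for localized periodic potentials are analyzed in \cite{GJY04}, \cite{CCL04}, and resonances of a periodically driven point interaction in \cite{Hu09}. For wave equations with time-periodic perturbations see \cite{CMS86}, \cite{BP04}.

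The closest counting result known to us is Christiansen's \cite{C04} for stationary potentials on cylinders. There the sheets are also labelled by finite sets of thresholds, but only finitely many channels are open at each energy, and asymptotics are obtained under additional conditions on the potential. Proposition~\ref{P1} rests on the fact that two branches of the free resolvent differ by a finite rank operator, so that two branches of the determinant differ by a finite determinant. We use this device in the form given by Badanin and Korotyaev \cite{BK19} for the four sheets of a fourth order operator.

\medskip
Section~2 contains the resolvent estimates. In Section~3 we introduce the scattering matrix and prove Proposition~\ref{P1}. In Section~4 we compute its exponential growth. The theorems are proved in Section~5.

\section{Properties of the resolvent}

\subsection{Known facts}
The norm $\|\cdot\|$ is the $L^2$ norm or the operator norm, and scalar products are linear in the first argument.

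If $A\in\cB_3$, the operator $I+A$ is invertible and $Q$ has finite rank, then
\begin{equation}\label{det3}
\det\nolimits_3(I+A+Q)=\det\nolimits_3(I+A)\,\det\big(I+(I+A)^{-1}Q\big)\,e^{\Tr(AQ+\frac12Q^2-Q)}.
\end{equation}
For $A$ of finite rank this follows from the definition of $\det_3$, and in general by continuity, see \cite[Ch.~9]{S05}.

Let $g\not\equiv0$ be analytic in a half-plane $\Im k\ge c$, and let $|g(k)|\le Ce^{b\Im k}$ there for some $b,C$. By the Nevanlinna representation and Hayman's theorem \cite[Lectures 14, 15]{L96}, there is a real number $\mt g$, the {\it mean type}, such that
\begin{gather}
|g(k)|\le C'e^{(\mt g)\Im k},\qquad \Im k\ge c,\label{mt1}\\
r^{-1}\log|g(rz)|\to(\mt g)\Im z\quad\text{as } r\to\infty,\ \text{locally in measure on }\C_+ .\label{mt2}
\end{gather}
We put $\mt0=-\infty$. The bounded function $e^{i(\mt g)k}g(k)$ is the Poisson integral of its boundary values. Hence
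\begin{equation}\label{mt3}
\|g(\cdot+i\sigma)\|_{L^2(\R)}\le e^{(\mt g)(\sigma-c)}\|g(\cdot+ic)\|_{L^2(\R)},\qquad\sigma\ge c .
\end{equation}

Finally, consider a sequence of subharmonic functions on a domain that is locally uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or it has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{H83}.

\subsection{The free resolvent}\label{S22}
We have $R_0(\lambda)=\bigoplus r_0(k_n)$, where $r_0(z)=(h_0-z^2)^{-1}$ has the kernel
$$
r_0(x,y,z)=\frac{e^{iz(x+y)}-e^{iz|x-y|}}{2iz}.
$$
This kernel is entire in $z$ and satisfies
\begin{gather}
r_0(x,y,-z)-r_0(x,y,z)=-2iz\,\frac{\sin zx}{z}\,\frac{\sin zy}{z},\label{jump}\\
\|\chi r_0(z)\chi\|_{\cB_3}\le\|\chi r_0(z)\chi\|_{\cB_2}\le\gamma|z|^{-1}e^{2\gamma\max\{0,-\Im z\}}.\nonumber
\end{gather}
Continue the $k_n$ along a compact path in $\C\setminus\Z$ that starts in $\C_+$. Near this path $\Im k_n$ is bounded below uniformly in $n$, and $\sum|k_n|^{-3}$ converges uniformly. Thus $Y=V\bigoplus\chi r_0(k_n)\chi$ continues analytically in $\cB_3$.

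\subsection{Resolvent estimates}
For $a>0$ let $\cH_a\subset\cH$ be the space with the norm
$$
\|u\|_a^2=\sum_{n\in\Z}e^{2a\sqrt{|n|}}\|u_n\|^2 .
$$
Since $\sqrt{|n|}\le\sqrt{|n-m|}+\sqrt{|m|}$, multiplication by $V$ has norm at most $M_a$ in $\cH_a$. Let $P_\mu$ be the spectral projection of $K$ for $(-\infty,-\mu]$. The next lemma says that vectors in $\cH_a$ have very little mass at large negative quasi-energies. Its proof combines exponential weights, as in \cite{CT73}, with the standard integral solution of the operator equation $AX-XB=C$, see \cite{BR97}.

\begin{lemma}\label{L1}
For every $a>0$ there is a constant $C$ such that
\begin{equation}\label{P}
\|P_\mu u\|\le Ce^{-a\sqrt\mu}\|u\|_{2a}\qquad\text{for all}\quad\mu>0,\ u\in\cH_{2a}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mu\ge2M_{2a}+2$. Let $J$ be multiplication by $\max\{0,-n-\mu/2\}$ in channel $n$, and put
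$$
K_0'=\bigoplus_{n\in\Z}\big(h_0+\max\{n,-\mu/2\}\big),\qquad K'=K_0'+V .
$$
If $v\in\cH_{2a}$ lies in the domain of $K'$, then it lies in the domain of $K$ and $K'v=Kv+Jv$. Moreover,
$$
\|Jv\|\le\sup_{j\ge\mu/2}\big(je^{-2a\sqrt j}\big)\|v\|_{2a}\le Ce^{-a\sqrt\mu}\|v\|_{2a}.
$$
The operator $K_0'$ preserves the channels and $K_0'\ge-\mu/2$. So the Dyson series for $v(s)=e^{-sK'}u$ gives
$$
\|v(s)\|_{2a}\le e^{s(\mu/2+M_{2a})}\|u\|_{2a},\qquad s\ge0 .
$$
Put $w(s)=e^{sK}P_\mu v(s)$ and note that $\|e^{sK}P_\mu\|\le e^{-s\mu}$. Then $w(0)=P_\mu u$, $w(s)\to0$ as $s\to\infty$, and $w'(s)=-e^{sK}P_\mu Jv(s)$ for $s>0$. Therefore
$$
\|P_\mu u\|\le Ce^{-a\sqrt\mu}\|u\|_{2a}\int_0^\infty e^{-s(\mu/2-M_{2a})}ds\le Ce^{-a\sqrt\mu}\|u\|_{2a}.\qquad\qedhere
$$
\end{proof}

We now remove the singularity of $R(\lambda)$ on the negative axis. For $a>0$ and $\lambda=k^2$ define $R_a(\lambda)=\rho(K,\lambda)$, where
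\begin{equation}\label{rho}
\rho(\nu,\lambda)=\frac1{\nu-\lambda}\quad(\nu>-1),\qquad
\rho(\nu,\lambda)=\frac{1-e^{iak+a\sqrt{|\nu|}}}{\nu-\lambda}\quad(\nu\le-1).
\end{equation}
For $\nu\le-1$ the singularity at $\lambda=\nu$ is removable, since $k=i\sqrt{|\nu|}$ there.

\begin{lemma}\label{L2}
Let $a>0$, $a'=2a+2$ and $u\in\cH_{a'}$. Then $R_a(\lambda)u$ is analytic for $\Im k>2$, and there
\begin{gather}
\|R_a(\lambda)u\|\le\frac{C\|u\|_{a'}}{1+|\Im\lambda|},\label{Ra1}\\
\|R(\lambda)u-R_a(\lambda)u\|\le\frac{Ce^{-a\Im k}}{|\Im\lambda|}\,\|u\|_{a'}\qquad(\lambda\notin\R),\label{Ra2}
\end{gather}
where $C=C(a,V)$.
\end{lemma}

\begin{proof}
Put $\Theta=e^{a\sqrt{|K|}}P_1$. Lemma~\ref{L1}, with $a+1$ in place of $a$, gives
\begin{equation}\label{Th}
\|\Theta u\|^2\le\sum_{j\ge1}e^{2a\sqrt{j+1}}\|P_ju\|^2\le C\|u\|_{a'}^2 .
\end{equation}
Since $R-R_a=e^{iak}R\Theta$, we obtain \eqref{Ra2}.

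Let $\Im k>2$. For $\nu\ge0$ we have $|\nu-\lambda|=|k-\sqrt\nu|\,|k+\sqrt\nu|\ge4$, so $|\nu-\lambda|\ge3$ for all $\nu>-1$. For $\nu\le-1$ the numerator in \eqref{rho} is at most $2e^{a\sqrt{|\nu|}}$ in modulus on all of $\C\setminus[0,\infty)$. Using the maximum principle in the disc $|\lambda-\nu|\le\frac12$, we get
$$
(1+|\Im\lambda|)\,|\rho(\nu,\lambda)|\le
\begin{cases}C,&\nu>-1,\\ Ce^{a\sqrt{|\nu|}},&\nu\le-1.\end{cases}
$$
Together with \eqref{Th} this gives \eqref{Ra1}. Analyticity follows by dominated convergence.
\end{proof}

\section{The scattering matrix}

\subsection{Identities for the determinant and the scattering matrix}
Introduce the entire $\cH$-valued functions of $\lambda$
$$
\varphi_n(\lambda)=\chi(x)\frac{\sin k_nx}{k_n}\,e^{int},\qquad n\in\Z .
$$
For $\lambda\notin\R$ define the scattering amplitude and the scattering matrix by
\begin{equation}\label{S}
T_{nm}(\lambda)=\big((V-VR(\lambda)V)\varphi_m(\lambda),\varphi_n(\bar\lambda)\big),\qquad
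S_{nm}=\delta_{nm}-2ik_nT_{nm}.
\end{equation}
Since $V$ is real, $R(\lambda)^*=R(\bar\lambda)$. Also $e^{-it}Ke^{it}=K+1$. These two facts give
\begin{equation}\label{sym}
T_{nm}(\bar\lambda)=\overline{T_{mn}(\lambda)},\qquad S_{n+1,m+1}(\lambda+1)=S_{nm}(\lambda).
\end{equation}

We regard functions of $\lambda\notin\R$ as functions of $k$ in the two open quadrants of $\C_+$, and put
$$
\Omega=\{k\in\C_+:\ |\Im k^2|\ge1\}.
$$
The numbers $k_n$ and $k$ lie in the same quadrant, so $|k_n-k|^2\le|k_n^2-k^2|$, that is,
\begin{equation}\label{kn}
|k_n-k|\le\sqrt{|n|}.
\end{equation}
On $\Omega$ we have $\|R(\lambda)\|\le1$, and $|k_n|/|k|$ is bounded above and below for each fixed $n$. Since $|\sin k_nx|\le e^{x\Im k_n}$, it follows that
\begin{equation}\label{estS}
|S_{nm}-\delta_{nm}|\le C_{nm}|k|^{-1}e^{2\gamma\Im k},\qquad k\in\Omega .
\end{equation}
In particular,
\begin{equation}\label{estf}
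|f_F-1|\le C_F|k|^{-1}e^{2\gamma|F|\Im k},\qquad k\in\Omega .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $\lambda\in\C_+$. By the resolvent identity $I+Y$ is invertible and $(I+Y)^{-1}=I-VR\chi$. Hence $D(\lambda)\ne0$ and $(I+Y)^{-1}V=V-VRV$. By \eqref{jump} we have $Y_F=Y+Q$, where
$$
Qu=-2i\sum_{n\in F}k_n\big(u,\varphi_n(\bar\lambda)\big)V\varphi_n(\lambda).
$$
The identity $\det(I+AB)=\det(I+BA)$ gives $\det(I+(I+Y)^{-1}Q)=f_F$. By \eqref{det3}, $D_F$ is the product of $f_F$ and an analytic function without zeros. If \eqref{forb} fails for a sufficiently large $C$, then \eqref{estS} shows that the matrix $(S_{nm})_{n,m\in F}$ is invertible.
\end{proof}

\subsection{Approximation in a half-plane}
Let $T^a_{nm}$ be defined by \eqref{S} with $R_a$ in place of $R$. We have $\|V\varphi_m\|_{a'}\le M_{a'}e^{a'\sqrt{|m|}}\|\varphi_m\|$. So by Lemma~\ref{L2} the function $T^a_{nm}$ is analytic for $\Im k>2$. For large $c=c(n,m)$ the momenta $k_n,k_m$ are analytic in $\Im k\ge c$, and there
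\begin{equation}\label{Ta}
\begin{aligned}
|k_nT^a_{nm}|&\le Ce^{2\gamma\Im k},\\
|k_n(T_{nm}-T^a_{nm})|&\le Ce^{(2\gamma-a)\Im k}\qquad\text{if also } k\in\Omega,
\end{aligned}
\end{equation}
with $C=C(a,n,m,V)$.

\section{Growth of the scattering matrix}

\subsection{Exponential types}
Let $f$ be analytic in the two open quadrants of $\C_+$, and let $a>0$. We call $g$ an {\it $a$-approximant} of $f$ if, for some $b,c,C$, the function $g$ is analytic in $\Im k\ge c$ and satisfies there
$$
|g|\le Ce^{b\Im k},\qquad\text{and}\qquad |f-g|\le Ce^{-a\Im k}\quad\text{if also } k\in\Omega .
$$
Let $\cM$ be the class of those $f$ that have an $a$-approximant for every $a>0$. For $f\in\cM$ define
$$
\tau(f)=\inf\big\{b\in\R:\ f(k)=O(e^{b\Im k})\ \text{ as }\ \Im k\to\infty,\ k\in\Omega\big\}\in[-\infty,\infty).
$$
On $\Omega$ an approximant exceeds $|f|$ by at most a constant. Hence products of approximants approximate products, and $\cM$ is an algebra. By \eqref{Ta} it contains all $S_{nm}$, and therefore all $f_F$.

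\begin{lemma}\label{L3}
Let $f,f_1,f_2\in\cM$. Then

i) If $g$ is an $a$-approximant of $f$ and $\mt g>-a$, then $\tau(f)=\mt g$.

ii) If $\tau(f)>-\infty$, then locally in measure on the two quadrants
\begin{equation}\label{lim}
r^{-1}\log|f(rz)|\to\tau(f)\Im z\q\qquad\text{as}\quad r\to\infty .
\end{equation}

iii) $\tau(f_1f_2)=\tau(f_1)+\tau(f_2)$. If $\tau(f_1)>\tau(f_2)$, then $\tau(f_1+f_2)=\tau(f_1)$.
\end{lemma}

\begin{proof}
For any $a$-approximant $g$, the estimate \eqref{mt1} gives
\begin{equation}\label{max}
\tau(f)\le\max\{\mt g,-a\}.
\end{equation}
Suppose $\mt g>-a$. By \eqref{mt2} the ratio $f(rz)/g(rz)$ tends to $1$ locally in measure. So \eqref{lim} holds with $\mt g$ in place of $\tau(f)$, and this forces $\tau(f)\ge\mt g$. This proves i).

If $\tau(f)>-\infty$, choose $a>-\tau(f)$. Then $\mt g>-a$ by \eqref{max}, and ii) follows.

The first identity in iii) follows from ii) when both types are finite, and from the definition otherwise. The second follows from the definition.
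\end{proof}

Put $\tau_m=\tau(S_{m0})$. The set $\Omega$ and the function $\Im k$ are invariant under $\lambda\mapsto\bar\lambda$. The shift $\lambda\mapsto\lambda+1$ preserves $\Omega$ and changes $\Im k$ by at most $1$. Therefore \eqref{sym} and \eqref{estS} give
\begin{equation}\label{taum}
\tau(S_{nm})=\tau(S_{mn})=\tau_{n-m}=\tau_{m-n}\le2\gamma .
\end{equation}

\subsection{The range of the potential}
The following estimate is the main step.

\begin{proposition}\label{P2}
Let $\tau\ge0$, and suppose that $\tau_m\le\tau$ for every $m$ with $V_m\ne0$. Then $2\gamma\le\tau$.
\end{proposition}

\begin{proof}
We may assume $\gamma>0$. Fix $a=2\gamma$ and $a'=2a+2$. Put $\sigma_m=8+2\sqrt{|m|}$ and
$$
X(\sigma)=\sup_{m\in\Z}e^{-\gamma\sigma_m}\|e^{\sigma x}V_m\|,\qquad\sigma>0 .
$$
Then $X(\sigma)\le Ce^{\gamma\sigma}$. In this proof $C$ does not depend on $m$ or $\sigma$, while $C_m$ may depend on $m$.

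{\it Step 1: a new variable.} Fix $m$ with $V_m\ne0$. For $\zeta=\xi+i\sigma$ with $\sigma\ge\sigma_m$ put
$$
k=\frac12\Big(\zeta+\frac m\zeta\Big),\qquad k_m=\frac12\Big(\zeta-\frac m\zeta\Big),\qquad\lambda=k^2,\qquad\beta=\frac m{|\zeta|^2}.
$$
Then $k_m^2=\lambda-m$ and $|\beta|\le\frac14$. With $\alpha=(1-\beta)/2\in[\frac38,\frac58]$ we have
\begin{equation}\label{zeta}
\Im k=\alpha\sigma\ge3,\qquad\Im k_m=(1-\alpha)\sigma,\qquad
|\Im\lambda|=\frac{1-\beta^2}{2}|\xi|\sigma\ge\frac{|\xi|\sigma}3 .
\end{equation}
In particular, $k_m$ is the momentum introduced earlier. Define the analytic functions
$$
\Phi_m(\zeta)=\int_0^\gamma V_m(x)e^{-i\zeta x}dx,\qquad
B_m(\zeta)=4\big(R_a(\lambda)u,w\big),\qquad g_m=\Phi_m+B_m,
$$
where $u=V\sin kx$ and $w=V\,\overline{\sin k_mx}\,e^{imt}$. Since
$$
4\sin kx\,\sin k_mx=2\cos(mx/\zeta)-e^{i\zeta x}-e^{-i\zeta x},
$$
the definition of $T^a_{m0}$ yields
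\begin{equation}\label{gm}
g_m=-4kk_mT^a_{m0}+\int_0^\gamma V_m(x)\big(2\cos(mx/\zeta)-e^{i\zeta x}\big)dx .
\end{equation}
The integral is bounded by $C_m$.

{\it Step 2: the nonlinear term.} H\"older's inequality gives, for every $l\in\Z$,
$$
\|e^{\alpha\sigma x}V_l\|\le\|e^{\sigma x}V_l\|^\alpha\|V_l\|^{1-\alpha}
\le X(\sigma)^\alpha e^{\gamma\sigma_l}\big(\|V_l\|^{3/8}+\|V_l\|^{5/8}\big).
$$
The same holds with $1-\alpha$ in place of $\alpha$. By \eqref{V}, $\|V_l\|$ decays faster than $e^{-c\sqrt{|l|}}$ for every $c$. Summing over $l$ and using \eqref{zeta}, we obtain
$$
\|u\|_{a'}\le CX(\sigma)^\alpha,\qquad\|w\|\le CX(\sigma)^{1-\alpha}.
$$
Now \eqref{Ra1} and \eqref{zeta} give
\begin{equation}\label{B}
|B_m(\zeta)|\le\frac{CX(\sigma)}{1+|\xi|\sigma},\qquad
\|B_m(\cdot+i\sigma)\|_{L^2(\R)}\le\frac{CX(\sigma)}{\sqrt\sigma}.
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{Pl}
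\|\Phi_m(\cdot+i\sigma)\|_{L^2(\R)}=\sqrt{2\pi}\,\|e^{\sigma x}V_m\| .
\end{equation}
Hence $|g_m|\le Ce^{\gamma\sigma}$ in the half-plane $\sigma\ge\sigma_m$, and
$$
\|g_m(\cdot+i\sigma_m)\|_{L^2(\R)}\le Ce^{\gamma\sigma_m}.
$$

{\it Step 3: the type of $g_m$.} Let $\zeta\to\infty$ in the sector $\frac\pi4\le\arg\zeta\le\frac\pi3$. Then $k\in\Omega$ and $\Im k=\frac\sigma2+o(1)$. Since $a=2\gamma$, \eqref{Ta} shows that $k_m(T^a_{m0}-T_{m0})$ is bounded there. Also $2ik_mT_{m0}=\delta_{m0}-S_{m0}$ and $\max\{\tau_m,0\}\le\tau$. So for every $\varepsilon>0$ the identity \eqref{gm} gives
$$
|g_m(\zeta)|\le C_{m,\varepsilon}\,|\zeta|\,e^{(\tau+\varepsilon)\sigma/2}
$$
in this sector. By \eqref{mt2}, $\mt g_m\le\tau/2$. Then \eqref{mt3} yields a bound that is uniform in $m$:
\begin{equation}\label{g2}
\|g_m(\cdot+i\sigma)\|_{L^2(\R)}\le Ce^{\gamma\sigma_m}e^{\tau\sigma/2},\qquad\sigma\ge\sigma_m .
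\end{equation}

{\it Step 4: absorption.} Since $\Phi_m=g_m-B_m$, the relations \eqref{B}--\eqref{g2} give
$$
e^{-\gamma\sigma_m}\|e^{\sigma x}V_m\|\le Ce^{\tau\sigma/2}+C\sigma^{-1/2}X(\sigma),\qquad\sigma\ge\sigma_m .
$$
For $\sigma<\sigma_m$ the left side is at most $\|V_m\|\le C$, and it vanishes if $V_m=0$. Taking the supremum over $m$, we get
$$
X(\sigma)\le Ce^{\tau\sigma/2}+C\sigma^{-1/2}X(\sigma),\qquad\sigma>0.
$$
As $X(\sigma)$ is finite, $X(\sigma)\le2Ce^{\tau\sigma/2}$ for all large $\sigma$. Thus every $V_m$ vanishes for $x>\tau/2$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Counting zeros in a sector}
The next lemma takes the place of Levinson's theorem.

\begin{lemma}\label{L4}
Let $f\in\cM$ satisfy $|f-1|\le C|k|^{-1}e^{b\Im k}$ on $\Omega$ for some $b\ge0$. Then $\tau(f)\ge0$. For each $\theta\in(0,\frac\pi2)$ the number of zeros of $f$ in $\{k\in\Omega:\ |k|\le r,\ \arg k\le\theta\}$ is
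$$
\frac{\tau(f)}{2\pi}\,r+o(r)\qquad\text{as}\quad r\to\infty .
$$
\end{lemma}

\begin{proof}
For large $|k|$ there are no zeros in $\Omega\cap\{\Im k\le4\}$. In the strip $1\le\Im k\le4$, for large $\Re k$, the function $\log|f|$ is harmonic and $O(|k|^{-1})$. Its gradient is therefore $O(|k|^{-1})$ for $2\le\Im k\le3$.

Choose a smooth function $0\le\psi\le1$ with $\psi(y)=0$ for $y\le2$ and $\psi(y)=1$ for $y\ge3$. For large $\Re k$ put $u(k)=\psi(\Im k)\log|f(k)|$, with $u=0$ for $\Im k\le2$. Then
$$
\Delta u=2\pi\nu+e,
$$
where $\nu$ is the counting measure of the zeros of $f$ in $\Omega$, and the function $e=O(|k|^{-1})$ is supported in $2\le\Im k\le3$.

Let $\phi(y)$ vanish for $y\le2$, with $\phi''$ the indicator function of $[2,3]$. Then $0\le\phi(y)\le|y|$. Define
$$
u_r(z)=r^{-1}u(rz)+r^{-3/2}\phi(r\Im z),\qquad\Re z>0 .
$$
On any compact subset of $\{\Re z>0\}$ and for large $r$, the function $u_r$ is subharmonic, since $e(rz)=O(r^{-1})$ is dominated by $r^{-1/2}\phi''(r\Im z)$. The functions $u_r$ are uniformly bounded above there, and they vanish for $\Im z\le0$. So every sequence $r\to\infty$ has a subsequence along which $u_r$ converges in $L^1_{\rm loc}$ to a subharmonic function $U$, with $U=0$ for $\Im z<0$.

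If $\tau(f)<0$, then $U<0$ for $\Im z>0$, which contradicts the maximum principle. Hence $\tau(f)\ge0$. By \eqref{lim}, $U=\tau(f)\max\{\Im z,0\}$. The limit does not depend on the subsequence, so the whole family $u_r$ converges to $U$.

Put $\nu_r(E)=\nu(rE)/r$. The measure $\Delta u_r-2\pi\nu_r$ has total variation $O(r^{-1/2})$ on compact sets. Therefore $\nu_r$ converges weakly to $\Delta U/2\pi$, which is $\tau(f)/2\pi$ times length on the positive axis. We apply this to $E=\{\frac12<|z|\le1,\ |\arg z|\le\theta\}$, whose boundary has zero limit measure. It follows that the sector contains $\tau(f)r/4\pi+o(r)$ zeros with $r/2<|k|\le r$. Summing over the radii $2^{-j}r$ proves the lemma.
\end{proof}

\subsection{Densities on the sheets}

\begin{proof}[Proof of Theorem~\ref{T1}]
i) By Proposition~\ref{P1}, $\cN_F(r)$ is the number of zeros of $f_F$ in $\{k\in\Omega:\ |k|\le r,\ \arg k\le\frac\pi4\}$. Lemma~\ref{L4} and \eqref{estf} give \eqref{NF} with
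\begin{equation}\label{dF}
d_F=\frac{\tau(f_F)}{2\pi},\qquad0\le\tau(f_F)\le2\gamma|F| .
\end{equation}
The constant in Lemma~\ref{L4} does not depend on $\theta$, which proves Remark~1.

ii) We have $f_{\{0\}}=S_{00}$, so $d_{\{0\}}=\tau_0/2\pi$ and $\tau_0\ge0$. Suppose $\tau_m>\tau_0$. In the identity
$$
f_{\{0,m\}}=S_{00}S_{mm}-S_{0m}S_{m0}
$$
the two products have types $2\tau_0$ and $2\tau_m$, by \eqref{taum} and Lemma~\ref{L3}~iii). The second is strictly larger, so $\tau(f_{\{0,m\}})=2\tau_m$ and $d_{\{0,m\}}/2=\tau_m/2\pi$. Proposition~\ref{P2} and \eqref{taum} give $\sup_m\tau_m=2\gamma$. Together with \eqref{dF} this proves \eqref{sup}.

iii) Here $V_m=0$ for $|m|>p$. Proposition~\ref{P2} and \eqref{taum} give $\max_{0\le m\le p}\tau_m=2\gamma$. If $\tau_0=2\gamma$, take $F=\{0\}$. Otherwise take $F=\{0,m\}$ with $1\le m\le p$ and $\tau_m=2\gamma$.
\end{proof}

Corollary~\ref{C1} follows at once from \eqref{NF} and \eqref{sup}.

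\subsection{Potentials of one sign near the edge}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $F\ne\emptyset$ and $a=2\gamma|F|+1$. By \eqref{Ta},
$$
g=\det\,(-2ik_nT^a_{nm})_{n,m\in F}\quad\text{is a $1$-approximant of}\quad h=\det\,(S_{nm}-\delta_{nm})_{n,m\in F}.
$$
The difference $f_F-h$ is a sum of minors of $(S_{nm}-\delta_{nm})$ of order less than $|F|$. So $\tau(f_F-h)\le2\gamma(|F|-1)$. By Lemma~\ref{L3} and \eqref{dF}, it is enough to prove that $\mt g\ge2\gamma|F|$.

Let $k=i\kappa$ with $\kappa$ large, so that $\lambda=-\kappa^2$ and $k_n=i\kappa_n$, where $\kappa_n=\sqrt{\kappa^2+n}$. For a unit vector $z\in\C^F$ put
$$
u=\chi\sum_{m\in F}z_m\sinh(\kappa_mx)e^{imt}.
$$
The matrix $A=(\kappa_n\kappa_mT^a_{nm})_{n,m\in F}$ has the quadratic form
\begin{equation}\label{A}
(Az,z)=(Vu,u)-(R_a(\lambda)Vu,Vu).
\end{equation}
By \eqref{rho}, $|\rho(\nu,\lambda)|\le2\kappa^{-2}$ for $\nu>-\kappa^2/2$. For every $c>0$ we have $\|Vu\|_c\le C_ce^{\gamma\kappa}$. So \eqref{Ra1}, and Lemma~\ref{L1} with a sufficiently large exponent, give
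$$
\|R_a(\lambda)Vu\|\,\|P_{\kappa^2/2}Vu\|\le C .
$$
Splitting the spectrum of $K$ at $-\kappa^2/2$, we obtain
$$
|(R_a(\lambda)Vu,Vu)|\le2\kappa^{-2}\|Vu\|^2+C\le2\kappa^{-2}\|V\|_\infty\int|V||u|^2+C .
$$
The sign condition and \eqref{A} now give, for large $\kappa$,
\begin{equation}\label{A2}
|(Az,z)|\ge\frac12\int_{x>\gamma_0}|V||u|^2-Ce^{2\gamma_0\kappa}.
\end{equation}

Fix $\gamma_1\in(\gamma_0,\gamma)$. As $\kappa\to\infty$, the function $2e^{-\kappa x}u$ converges to $q_z(t)=\sum z_me^{imt}$, uniformly on $[\gamma_1,\gamma]\times\T$ and uniformly in $z$. Each $q_z$ has finitely many zeros, and $V\neq0$ on a subset of $\{x>\gamma_1\}$ of positive measure. By compactness of the unit sphere,
$$
\inf_{|z|=1}\int_{x>\gamma_1}|V||q_z|^2>0 .
$$
Hence \eqref{A2} yields $|(Az,z)|\ge c\,e^{2\gamma_1\kappa}$ for some $c>0$ and all large $\kappa$. All singular values of $A$ obey the same bound, so
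$$
|g(i\kappa)|\ge c'\kappa^{-|F|}e^{2\gamma_1|F|\kappa}.
$$
By \eqref{mt1}, $\mt g\ge2\gamma_1|F|$. Letting $\gamma_1\to\gamma$ completes the proof.
\end{proof}

\end{document}
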